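\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{thm**}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The cohomological Plateau problem]{A short solution of the Reifenberg Plateau problem with cohomological spanning conditions}
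\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrison and Pugh on sets of least weighted area which span a compact boundary in \v{C}ech cohomology. Existence, rectifiability and tangent planes all come from one cut-and-paste inequality. We need no haircuts, monotonicity formula or varifolds, and neither Preiss' theorem nor the Besicovitch--Federer theorem. As in the original, smoothness almost everywhere rests on Almgren's regularity theorem. Two clauses of the original statement require correction; we give counterexamples and prove the sharp replacements.
\end{abstract}

\maketitle

\section*{Introduction}

In 1960 Reifenberg \cite{Rei} minimized area among compact sets which span a given boundary in \v{C}ech homology, and Almgren \cite{Alm68} took up the problem for elliptic integrands. Harrison and Pugh introduced spanning conditions based on linking numbers \cite{HP13}, and then solved the problem with \v{C}ech cohomology in every dimension and codimension \cite{HP}. Their proof improves a minimizing sequence in several stages, derives a monotonicity formula, and applies Preiss' theorem.

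Other routes to existence are now available, and each passes through a substantial theorem. The direct method of De Lellis, Ghiraldin and Maggi \cite{DGM}, carried to higher codimension by De Philippis, De Rosa and Ghiraldin \cite{DDG1,DDG2}, uses Preiss' theorem or a rectifiability theorem for varifolds. Fang \cite{Fang} uses Feuvrier's polyhedral complexes and the theory of quasiminimal sets. Harrison and Pugh \cite{HP16}, Fang and Kolasi\'nski \cite{FK}, and Labourie \cite{Lab1,Lab2} combine a deformation theorem for sets with the Besicovitch--Federer projection theorem. Our purpose is to show that these tools can be dispensed with.

Fix $2\le m\le n$, compact sets $A\subset C\subset\R^n$ with $C$ convex, and a non-empty set $L\subset H^{m-1}(A)\setminus\{0\}$. Cohomology is \v{C}ech cohomology, with coefficients in any module. A compact set $Y\supset A$ is a \emph{\textbf{surface with coboundary $\supset L$}}, or briefly \emph{\textbf{spans}}, if no element of $L$ is the restriction of a class on $Y$. It is a \emph{\textbf{competitor}} if also $\cH^m(Y\setminus A)<\infty$, and $\cS(A,C,L,m)$ is the set of competitors inside $C$. The \emph{\textbf{core}} of a competitor $Y$ is $A\cup\supp(\cH^m\lfloor_{Y\setminus A})$; it differs from $Y$ by an $\cH^m$ null set. Given a continuous $f:C\to[a,b]\subset(0,\infty)$, put $\F(E)=\int_Ef\,d\cS^m$, where $\cS^m$ is spherical measure.

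\begin{thm*}
Suppose $\cS(A,C,L,m)\ne\emptyset$, as is the case when $\cH^{m-1}(A)<\infty$ or $A$ is a bilipschitz image of a finite simplicial complex. Then $\F(Y\setminus A)$ attains a positive minimum on $\cS(A,C,L,m)$. Let $X_0$ be any minimizer and $X$ its core.
\begin{enumerate}[(a)]
\item $X$ belongs to $\cS(A,C,L,m)$, and no proper subset of $X$ does.
\item $X_0\setminus A$ is $m$-rectifiable, and $X$ has a true tangent plane at $\cH^m$ almost every point of $X\setminus A$.
\item If $f$ is $\alpha$-H\"older, there is an open set $V$ with $\cH^m(X_0\setminus(A\cup V))=0$ such that $X\cap V$ is an $m$-dimensional submanifold, locally of class $C^{1,\beta}$. Here $\beta=\alpha/(2-\alpha)$ if $0<\alpha<1$, and $\beta<1$ is arbitrary if $\alpha=1$.
\end{enumerate}
\end{thm*}

Remarks:
\begin{itemize}
\item This is the Main Theorem of \cite{HP} with two corrections, both of them forced. There, tangent planes and smoothness are asserted for $X_0$ itself, although the proof treats a set equal to its core. Example \ref{ex:core} shows that the core is needed. Also, (c) is asserted there with $\beta=\alpha$. Examples \ref{ex:holder} and \ref{ex:lip} show that this fails for every $\alpha\in(0,1]$, and that our exponents are the best possible.
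\item In two other respects the statement is stronger. Only (c) uses H\"older continuity, and (c) is not confined to the interior of $C$.
\item Up to and including (b), we quote only Zorn's lemma, basic topology and textbook measure theory (see \S\ref{sub:facts}). For (c) we quote the theorem of Almgren \cite{Alm76} that \cite{HP} quotes, and classical estimates for harmonic functions.
\end{itemize}

Much of the framework is borrowed. Passing to a weak limit of measures is the method of \cite{HP13,DGM}, and the order of the steps below is common to most of the papers above. Retracting onto a skeleton and averaging over translates goes back to Federer and Fleming \cite{FF}; see also \cite[4.2.6--4.2.7]{Fed} and \cite{Wh}. Theorem \ref{thm:lsc} uses the alternative behind \cite[Lemma 12]{Rei}, as do \cite{HP,DDG1}. The exponent $\alpha/(2-\alpha)$ is known from Phillips \cite{Ph} and, for weighted isoperimetric sets, from Beck, Cinti and Seis \cite{BCS}; we reach it by the comparison method used in \cite{BCS}.

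The saving comes from two devices which, to our knowledge, are new in this problem: the minimal hosts of Definition \ref{def:host}, and the direct construction of Lipschitz graphs in Lemma \ref{lem:loose}. The latter combines the stable values of dimension theory \cite{HW}, used on Ahlfors regular spaces by Bonk and Kleiner \cite{BK}, with a maximal function bound like the one used for currents in \cite{AK}. Related links between topological dimension and rectifiability were derived from deeper theorems in \cite{Fed47,DL}.

The existence proof has four steps.
\begin{enumerate}[1.]
\item Take a compact set $X$ which is minimal among those on which a minimizing sequence accumulates, and let $\mu$ be the limit measure of such a sequence.
\item Wherever the sequence can be kept off a random grid of $(n-m)$-planes, it can be cut out cheaply. This gives a lower density bound for $\mu$ on $X\setminus A$.
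\item Almost surely, each point where the grid meets $X\setminus A$ either lies on one of countably many Lipschitz graphs or can be pushed off the grid. The same cut then shows that the graphs cover almost all of $X\setminus A$.
\item Near a tangent plane the sequence must project onto a full disk, or it could again be cut out. This gives lower semicontinuity.
\end{enumerate}

Section \ref{sec:cob} contains all the cohomology we need. Section \ref{sec:measure} proves the cut-and-paste inequality, and Section \ref{sec:iso} applies it to grids. Steps 1 and 2 are carried out in Section \ref{sec:min}. Section \ref{sec:reg} completes the proof and ends with the counterexamples.

\section*{Notation}

For $E\subset\R^n$,
\begin{itemize}
\item $\cN(E,r)$ and $B(E,r)$ are its open and closed $r$-neighborhoods, and $E(p,r)=E\cap B(p,r)$;
\item $E$ is $m$-rectifiable if countably many Lipschitz images of $\R^m$ cover $\cH^m$ almost all of it;
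\item an affine $m$-plane $T\ni p$ is a true tangent plane of $E$ at $p$ if $\dist(q,T)=o(|q-p|)$ as $q\to p$ in $E$;
\item $\Theta^*(\nu,p)=\limsup_{r\to0}\nu(B(p,r))/(\omega_mr^m)$, where $\omega_m$ is the volume of the unit $m$-ball;
\item a coordinate projection is one of the $\binom nm$ maps $\R^n\to\R^m$ which select $m$ coordinates;
\item $K$ is a constant which may change from line to line, and until \S\ref{sub:holder} depends only on $n,a,b$.
\end{itemize}

\section{Coboundaries}\label{sec:cob}

\subsection{Cohomological spanning lemmas}

\begin{lem}\label{lem:span}
A compact set $Z\supset A$ spans in each of the following cases.
\begin{enumerate}[(a)]
\item For every $\e>0$ there are a spanning set $Y$ and a continuous map $\phi:Y\to B(Z,\e)$ fixing $A$ pointwise.
\item $Z\cup P$ spans for some compact set $P$ of covering dimension less than $m$.
\end{enumerate}
\end{lem}

\begin{proof}
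(a) By continuity of \v{C}ech cohomology \cite[Ch.~X]{ES}, a class on $Z$ extends over some $B(Z,\e)$. Pulling back by $\phi$ gives a class on $Y$ with the same restriction to $A$.

(b) Excision for compact pairs \cite[X.5.4]{ES} gives $H^m(Z\cup P,Z)\simeq H^m(P,P\cap Z)$. This group vanishes, because $P$ has arbitrarily fine covers whose nerves have no $m$-simplices. So every class in $H^{m-1}(Z)$ extends over $Z\cup P$.
\end{proof}

\begin{lem}\label{lem:nonempty}
$\cS(A,C,L,m)$ is non-empty in the two cases named in the Main Theorem.
\end{lem}

\begin{proof}
Let $A'=A$ in the first case, and let $A'$ be the image of the $(m-1)$-skeleton in the second. Then $\cH^{m-1}(A')<\infty$ and $H^{m-1}(A)\to H^{m-1}(A')$ is injective. The cone $Z$ over $A'$ from a point of $C$ is contractible and has finite $\cH^m$ measure. A class in $H^{m-1}(A\cup Z)$ vanishes on $Z$, hence on $A'$, hence on $A$. Thus $A\cup Z$ spans.
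\end{proof}

\section{Hausdorff spherical measure}\label{sec:measure}

\subsection{Standard facts}\label{sub:facts}

Besides the differentiation theorems of Lebesgue and Rademacher, we use the following.
\begin{enumerate}[(M1)]
\item $\cH^m\le\cS^m\le2^m\cH^m$, and $\cS^m=\cH^m$ on $m$-rectifiable Borel sets \cite[2.10.6, 3.2.26]{Fed}.
\item Eilenberg's inequality \cite[2.10.25]{Fed}: if $E$ is compact, $\cH^m(E)<\infty$, and $u\ge0$ is Borel, then
\[ \int_0^\infty\int_{E\cap\partial B(p,s)}u\,d\cH^{m-1}\,ds\le K\int_Eu\,d\cH^m. \]
\item If $\nu$ is a finite Borel measure and $\Theta^*(\nu,\cdot)\ge\theta>0$ on a Borel set $E$, then $\nu(E)\ge\theta\cH^m(E)$ \cite[Theorem 2.56]{AFP}. Hence $\Theta^*(\nu,\cdot)$ is finite $\cH^m$ almost everywhere, and is zero $\cH^m$ almost everywhere on any $\nu$-null Borel set.
\end{enumerate}

We also remove the constraint $Y\subset C$. Let $\Pi:\R^n\to C$ be the nearest point projection, and extend $f$ to $\R^n$ as $f\circ\Pi$, which keeps its bounds and modulus of continuity. Since $\Pi$ is $1$-Lipschitz and preserves $f$, it does not increase $\F$, and by Lemma \ref{lem:span}(a) it takes competitors to competitors. Therefore
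\[ \fm:=\inf\{\F(Y\setminus A):Y\subset\R^n\text{ is a competitor}\} \]
is also the infimum over $\cS(A,C,L,m)$. We assume from now on that competitors exist.

\subsection{Cutting out a ball}

If the part of a competitor inside a ball can be mapped to a set of lower dimension, we may delete it and pay only for the motion of the boundary slice. Inside the ball the map needs no estimate at all.

\begin{lem}[Cut and paste]\label{lem:cut}
Let $Y$ be a competitor and $B(p,2r)\cap A=\emptyset$. Let $h>0$, let $J\subset(r,2r)$ be open with measure $|J|>0$, and let $\lambda:\R^n\to[1,\infty]$ be continuous. Suppose that for each $s\in J$ there is a continuous map $g:Y(p,s)\to\R^n$ whose image has covering dimension less than $m$, such that for every $y$ in $S=Y\cap\partial B(p,s)$,
\[ |g(y)-y|\le h,\qquad\lambda(y)<\infty,\qquad g|_S\text{ is $\lambda(y)$-Lipschitz near }y. \]
Then there is a competitor $Y'\subset B(Y\setminus\cN(p,r),h)$ with
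\[ \F(Y'\setminus A)\le\F(Y\setminus A)-\F(Y\cap\cN(p,r))+\frac{Kh}{|J|}\int_{Y(p,2r)}\lambda^{m-1}\,d\cH^m. \]
\end{lem}

\begin{proof}
By (M2) we can fix $s\in J$ with $\int_S\lambda^{m-1}d\cH^{m-1}\le K|J|^{-1}\int_{Y(p,2r)}\lambda^{m-1}d\cH^m$. Let $W$ be the union of the segments $[y,g(y)]$ for $y\in S$, and let $Y'=(Y\setminus\cN(p,s))\cup W$.

Define $\phi_j(y)=y+\min\{1,j(s-|y-p|)\}(g(y)-y)$ on $Y(p,s)$, and $\phi_j(y)=y$ on the rest of $Y$. By compactness, any neighborhood of $Y'\cup g(Y(p,s))$ contains $\phi_j(Y)$ for large $j$. So this union spans by Lemma \ref{lem:span}(a), and $Y'$ spans by Lemma \ref{lem:span}(b).

It remains to show that $\cH^m(W)\le Kh\int_S\lambda^{m-1}d\cH^{m-1}$. Split $S$ into the finitely many sets $S_i=S\cap\{2^i\le\lambda<2^{i+1}\}$. By compactness of $S$, the map $g$ is $2^{i+2}$-Lipschitz on every $D\subset S_i$ of sufficiently small diameter $d$. The segments starting in $D$ lie within $2^{i+2}d$ of any one of them, so $Kh/(2^id)$ balls of radius $K2^id$ cover them. Summing over fine covers of $S_i$, we find that the segments starting in $S_i$ have total measure at most $Kh\,2^{i(m-1)}\cH^{m-1}(S_i)$. Now sum over $i$.
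\end{proof}

\section{Isoperimetry}\label{sec:iso}

\subsection{Random grids}

Let $\delta(x)$ be the $m$-th smallest of the numbers $\dist(x_i,\Z)$, $1\le i\le n$; it is a $1$-Lipschitz function. Its zero set $\Sigma$ is the union of the $(n-m)$-planes $\pi^{-1}(z)$, where $\pi$ is a coordinate projection and $z\in\Z^m$. For $x\notin\Sigma$, let $k_i$ be an integer nearest to $x_i$ and set
\[ \rho(x)_i=k_i+\frac{x_i-k_i}{2\max\{|x_i-k_i|,\delta(x)\}}. \]
When there are two choices of $k_i$, both give $\rho(x)_i=x_i$. The map $\rho$ moves points by less than $n$, and is $2n/\delta(x)$-Lipschitz near $x$. At most $m-1$ indices satisfy $|x_i-k_i|<\delta(x)$, and $\rho(x)_i\in\Z+\frac12$ for all the others. So $\rho$ takes values in an $(m-1)$-dimensional polyhedron.

Given a mesh $h>0$, choose $t\in[0,1]^n$ uniformly at random and put
\[ \Sigma_t=h(\Sigma+t),\qquad\rho_t(x)=h\big(\rho(x/h-t)+t\big),\qquad\lambda_t(x)=2n/\delta(x/h-t). \]
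Probability will mean outer Lebesgue measure in $t$.

\begin{lem}\label{lem:grid}\mbox{}
\begin{enumerate}[(a)]
\item $\int_{[0,1]^n}\lambda_t(x)^{m-1}dt\le K$ for every $x$.
\item $\Sigma_t$ meets a given set $E$ with probability at most $\binom nmh^{-m}\cH^m(E)$.
\item If $\cH^m(E)<\infty$, then almost surely no point of $E$ lies on two planes of $\Sigma_t$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\{\delta<s\}$ has measure at most $\binom nm(2s)^m$ in a period cube, which gives (a). A random translate of $h\Z^m$ meets $\pi(E)$ with probability at most $h^{-m}\cH^m(\pi(E))$, which gives (b). A point on two planes of $\Sigma$ has at least $m+1$ integer coordinates. So (c) follows in the same way, since the projections of $E$ to $\R^{m+1}$ are null sets.
\end{proof}

\subsection{Sets which dodge the grid}

\begin{defn}\label{def:dodge}
Fix a ball $B(p,2r)$. A compact set $Y$ \emph{\textbf{dodges}} $\Sigma_t$ if $\phi(Y(p,2r))\cap\Sigma_t=\emptyset$ for some continuous $\phi:\R^n\to\R^n$ which is the identity outside finitely many closed balls whose diameters sum to at most $r/2$. We call $Y$ \emph{\textbf{$h$-permeable}} in $B(p,2r)$ if it dodges the grid of mesh $h$ with probability greater than $1/2$.
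\end{defn}

\begin{prop}\label{prop:perm}
If a competitor $Y$ is $h$-permeable in a ball $B(p,2r)$ disjoint from $A$, then there is a competitor $Y'\subset B(Y\setminus\cN(p,r),nh)$ with
\[ \F(Y'\setminus A)\le\F(Y\setminus A)-\F(Y\cap\cN(p,r))+K\frac hr\,\F(Y(p,2r)). \]
\end{prop}

\begin{proof}
By Lemma \ref{lem:grid}(a), Fubini's theorem and Markov's inequality,
\[ \int_{Y(p,2r)}\lambda_t^{m-1}\,d\cH^m\le K\,\F(Y(p,2r)) \]
outside a set of $t$ of measure at most $1/2$. So this holds for some $t$ such that $Y$ dodges $\Sigma_t$, say by means of $\phi$. Let $J$ be the set of $s\in(r,2r)$ for which $\partial B(p,s)$ misses the balls of Definition \ref{def:dodge}. Then $|J|\ge r/2$, and $\phi$ is the identity on these spheres. Apply Lemma \ref{lem:cut} with $g=\rho_t\circ\phi$, $\lambda=\lambda_t$, and $nh$ in place of $h$.
\end{proof}

\section{Minimizing sequences}\label{sec:min}

\subsection{Minimal hosts}

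\begin{defn}\label{def:host}
A compact set $X\supset A$ is a \emph{\textbf{host}} if for every $\e>0$ there is a competitor $Y\subset\cN(X,\e)$ with $\F(Y\setminus A)<\fm+\e$.
\end{defn}

The set $C$ is a host, and so is any minimizer. Every host spans, by Lemma \ref{lem:span}(a). The intersection of a chain of hosts is a host, since each of its neighborhoods contains a member of the chain. By Zorn's lemma, \emph{every host contains a host which is minimal under inclusion.}

Fix any minimal host $X$. We will show that it is a minimizer. Choose competitors $X_k\subset\cN(X,1/k)$ with $\F(X_k\setminus A)<\fm+1/k$. After passing to a subsequence, the measures $\mu_k=\F\lfloor_{X_k\setminus A}$ converge weakly to a measure $\mu$ of total mass $\fm$. Note that
\begin{equation}\label{eq:miss}
\text{a compact set which misses $X$ misses $X_k$ for all large $k$.}
\end{equation}
Suppose $B(p,2r)$ misses $A$, and $X_k$ is $h$-permeable in it for all large $k$. No competitor costs less than $\fm$, so Proposition \ref{prop:perm} gives $\mu_k(\cN(p,r))\le K(h/r)\mu_k(B(p,2r))+1/k$. In the limit,
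\begin{equation}\label{eq:key}
\mu(\cN(p,r))\le K_0\,\frac hr\,\mu(B(p,2r)),\qquad K_0=K_0(n,a,b).
\end{equation}

\subsection{Lower density bounds}

\begin{thm}\label{thm:lower}
There is $c>0$ such that $\mu(\cN(p,r))\ge cr^m$ whenever $p\in X$ and $\cN(p,r)\cap A=\emptyset$.
\end{thm}

\begin{proof}
Fix $\eta>0$ with $K_0\eta\le4^{-n-1}$, and $\e_0>0$ with $\binom nm\eta^{-m}\e_0/a<1/2$. Suppose that
\begin{equation}\label{eq:small}
B(q,2r)\cap A=\emptyset\quad\text{and}\quad\mu(B(q,2r))<\e_0r^m.
\end{equation}
Then $\cH^m(X_k(q,2r))<\e_0r^m/a$ for large $k$. By Lemma \ref{lem:grid}(b), $X_k$ is $\eta r$-permeable in $B(q,2r)$, with $\phi$ the identity. So \eqref{eq:key} gives $\mu(B(q,r/2))\le4^{-n-1}\mu(B(q,2r))$. In particular \eqref{eq:small} holds with $r/4$ in place of $r$, and by induction
\[ \mu(B(q,2\cdot4^{-i}r))\le4^{-i(n+1)}\e_0r^m\qquad(i\ge0). \]

Now suppose the theorem fails for $c=5^{-m}\e_0$ and some ball $\cN(p,5r)$. Then \eqref{eq:small} holds for every $q\in B(p,2r)$. Covering $B(p,2r)$ by $K4^{in}$ of the balls above and letting $i\to\infty$, we get $\mu(B(p,2r))=0$. Thus $\F(X_k(p,2r))\to0$, and for any $h>0$ Proposition \ref{prop:perm} applies to $X_k$ once $k$ is large. It yields competitors whose cost tends to $\fm$ and which, by \eqref{eq:miss}, eventually lie within $2nh$ of $X\setminus\cN(p,r)$. Hence $X\setminus\cN(p,r)$ is a host, contrary to the minimality of $X$.
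\end{proof}

\begin{cor}\label{cor:finite}
$X$ is a competitor, and $\fm>0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:lower} and (M3) give $\cH^m(X\setminus A)<\infty$. Since $X$ spans and $A$ does not, $X\setminus A\ne\emptyset$. So $\mu\ne0$ by Theorem \ref{thm:lower}.
\end{proof}

\section{Regularity}\label{sec:reg}

\subsection{Rectifiability}

\begin{defn}
Let $\pi$ be a coordinate projection and $x\in X$. A \emph{\textbf{release of $x$ of radius $R$}} is a continuous map
\[ X(x,R)\to B(x,2R)\setminus\pi^{-1}(\pi x) \]
which fixes $X\cap\partial B(x,R)$ pointwise. The point $x$ is \emph{\textbf{$\pi$-loose}} if it has releases of arbitrarily small radius.
\end{defn}

\begin{lem}\label{lem:loose}
For each coordinate projection $\pi$ there are countably many Lipschitz graphs over $\R^m$ with the following property. For almost every $z\in\R^m$, the fiber $(X\setminus A)\cap\pi^{-1}(z)$ is finite, and each of its points is $\pi$-loose or lies on one of the graphs.
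\end{lem}

\begin{proof}
For $j\ge1$ let $Z_j$ be the set of $z\in\R^m$ such that $\mu(\pi^{-1}B(z,s))\le js^m$ for all $s>0$. By Lebesgue's differentiation theorem for the finite measure $\pi_*\mu$, almost every $z$ lies in some $Z_j$. Fix $j$ and an integer $N>2^mj/c$. For $z\in Z_j$ and $s>0$,
\begin{equation}\label{eq:pack}
\text{no $N$ disjoint balls $\cN(y,s)\subset\R^n\setminus A$ have their centers in $X\cap\pi^{-1}B(z,s)$.}
\end{equation}
Indeed, such balls would lie in $\pi^{-1}B(z,2s)$, and Theorem \ref{thm:lower} would give $Ncs^m\le j(2s)^m$. Taking $s$ small, we see that the fiber over $z$ has fewer than $N$ points.

Let $E_j$ be the set of $x\in X\cap\pi^{-1}(Z_j)$ such that $B(x,1/j)$ contains no point of $A$ and no other point of the fiber of $x$, and such that $x$ has no release of radius at most $1/j$. Every point of $X\setminus A$ over $\bigcup_jZ_j$ is $\pi$-loose or lies in some $E_j$. So it suffices to prove that
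\[ |x-y|\le4N|\pi x-\pi y|\qquad\text{for }x,y\in E_j\text{ with }0<|x-y|\le1/(2j), \]
since then $E_j$ is covered by finitely many Lipschitz graphs.

Put $z=\pi x$ and $s=2|\pi x-\pi y|$, which is positive, and suppose $|x-y|>2Ns$. By \eqref{eq:pack}, one of the $N$ spheres $\partial B(x,R)$ with $R=2s,4s,\dots,2Ns$ misses $X\cap\pi^{-1}B(z,s)$. Fix this $R$. The ball $B(x,R)$ lies in $B(y,1/j)\setminus\{y\}$, so $\pi y\notin\pi(X(x,R))$.

We now slide this hole over to $z$. Choose a homeomorphism $\psi$ of $\R^m$ which is the identity outside $B(z,s)$ and sends $\pi y$ to $z$. Apply $\psi$ to the coordinates selected by $\pi$ and leave the others alone. The resulting map moves points by at most $2s\le R$, fixes $X\cap\partial B(x,R)$, and carries $X(x,R)$ off $\pi^{-1}(z)$. It is a release of $x$ of radius $R\le1/j$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:rect}
Countably many Lipschitz graphs cover $\cH^m$ almost all of $X\setminus A$.
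\end{thm}

\begin{proof}
Let $E$ be the part of $X\setminus A$ covered by the graphs of Lemma \ref{lem:loose}, for all $\pi$ together. If the theorem fails, then by (M3) there are $p\in X\setminus(A\cup E)$ and $M<\infty$ such that $\cH^m(E(p,2r))=o(r^m)$ and $\mu(B(p,2r))\le Mr^m$ as $r\to0$. Fix $\eta>0$ with $K_0\eta M<c$, take $r$ small, and use the mesh $h=\eta r$.

By Lemma \ref{lem:grid}(b), $\Sigma_t$ misses $E(p,2r)$ with probability greater than $1/2$. By Lemmas \ref{lem:grid}(c) and \ref{lem:loose}, for almost every such $t$ the set $X(p,2r)\cap\Sigma_t$ is finite, and each of its points $x$ lies on just one plane $\pi^{-1}(z)$ of $\Sigma_t$ and is $\pi$-loose. Choose releases of radii $R_x$ so small that the balls $B(x,2R_x)$ are disjoint, each meets only one plane of $\Sigma_t$, and their diameters sum to at most $r/2$. By Tietze's theorem the releases extend to a continuous $\phi:\R^n\to\R^n$ which is the identity outside the balls $\cN(x,R_x)$.

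The compact set $B(p,2r)\cap\phi^{-1}(\Sigma_t)$ misses $X$. By \eqref{eq:miss}, $X_k$ dodges $\Sigma_t$ for all $k\ge k(t)$. Since outer measure is continuous along increasing unions, $X_k$ is $h$-permeable in $B(p,2r)$ for all large $k$. Now Theorem \ref{thm:lower} and \eqref{eq:key} give $c\le K_0\eta M$, a contradiction.
\end{proof}

\begin{cor}\label{cor:tangent}
$X$ has a true tangent plane at $\cH^m$ almost every point of $X\setminus A$.
\end{cor}

\begin{proof}
Let $\Gamma$ be one of the graphs. By Rademacher's theorem and (M3), at almost every $p\in\Gamma\setminus A$ the graph has a true tangent plane $T$, and $\mu(B(p,r)\setminus\Gamma)=o(r^m)$. If $q\in X$ is close to $p$ and $d=\dist(q,\Gamma)$, then Theorem \ref{thm:lower} gives
\[ cd^m\le\mu(\cN(q,d))\le\mu(B(p,2|q-p|)\setminus\Gamma)=o(|q-p|^m). \]
Hence $\dist(q,T)=o(|q-p|)$.
\end{proof}

\subsection{Lower semicontinuity}

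\begin{thm}\label{thm:lsc}
$\mu=\F\lfloor_{X\setminus A}$. In particular, $\F(X\setminus A)=\fm$.
\end{thm}

\begin{proof}
At almost every $p\in X\setminus A$ there is a true tangent plane $T$, and $\mu(B(p,2r))\le Mr^m$ for some $M$ and all small $r$. We show that $\Theta^*(\mu,p)\ge f(p)$ at such a point. Take $p=0$, and let $\pi$ now be the orthogonal projection onto $T$. Fix $0<\e<\eta<1/2$. For small $r$, and then for large $k$ by \eqref{eq:miss}, we have $X_k(0,2r)\subset\cN(T,\e r)$.

Suppose that $\pi(X_k(0,(1+2\eta)r))$ omits a point $w$ of the disk $T\cap\cN(0,r)$. Choose a homeomorphism $\psi$ of $T$ which is the identity outside this disk and sends $w$ to $0$. For $s$ in $J=((1+\eta)r,(1+2\eta)r)$, the formula
\[ g(y)=s\,\psi(\pi y)/|\psi(\pi y)| \]
maps $X_k(0,s)$ continuously into an $(m-1)$-sphere. On $X_k\cap\partial B(0,s)$ we have $|\pi y|>r$, so there $g(y)=s\,\pi y/|\pi y|$ is $2$-Lipschitz and $|g(y)-y|\le2\e r$. Lemma \ref{lem:cut} gives
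\[ \mu_k(\cN(0,r))\le K(\e/\eta)\,\mu_k(B(0,2r))+1/k. \]
If this happened for infinitely many $k$, we would get $c\le KM\e/\eta$. Choose $\e$ small enough to exclude that. Then the projection covers the disk for all large $k$, and so
\[ \mu(B(0,(1+2\eta)r))\ge\omega_mr^m\min_{B(0,2r)}f. \]
Letting $r\to0$ and then $\eta\to0$ gives $\Theta^*(\mu,0)\ge f(0)$.

Apply (M3) on Borel subsets of $X\setminus A$ where $f$ is nearly constant. With (M1) and Theorem \ref{thm:rect} this gives $\mu\ge\F\lfloor_{X\setminus A}$. Equality holds because $X$ is a competitor, so that $\F(X\setminus A)\ge\fm=\mu(\R^n)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except for \textup{(c)}]
Lemma \ref{lem:nonempty} covers the two examples. A minimal host inside $C$ is a minimizer by Theorem \ref{thm:lsc}, and $\fm>0$ by Corollary \ref{cor:finite}.

Given any minimizer $X_0$, choose a minimal host $X\subset X_0$. Both sets have cost $\fm$, so $\cH^m(X_0\setminus X)=0$. By Theorems \ref{thm:lower} and \ref{thm:lsc}, every point of $X\setminus A$ is in the support of $\cH^m\lfloor_{X\setminus A}$. Thus $X$ is the core of $X_0$. A competitor inside $X$ is a minimizer, hence a host, hence equal to $X$. This is (a). Theorem \ref{thm:rect} and Corollary \ref{cor:tangent} give (b).
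\end{proof}

\subsection{H\"older densities}\label{sub:holder}

We quote the following case of \cite[IV.13(6)]{Alm76}.

\begin{thm**}[Almgren]
Let $m<n$, and let $S\subset\R^n\setminus A$ be bounded, with $\cH^m(S)<\infty$ and $S=\supp(\cH^m\lfloor_S)\setminus A$. Suppose there are $\Lambda,r_0>0$ and $0<\alpha<1$ such that
\[ \cH^m(S\cap W)\le(1+\Lambda r^\alpha)\,\cH^m(\phi(S\cap W)) \]
whenever $\phi:\R^n\to\R^n$ is Lipschitz, $W=\{x:\phi(x)\ne x\}$, and $W\cup\phi(W)$ misses $A$ and has diameter $r\le r_0$. Then there is an open set $V\subset\R^n\setminus A$ with $\cH^m(S\setminus V)=0$ such that $S\cap V$ is an $m$-dimensional submanifold, locally of class $C^{1,\gamma}$ for some $\gamma>0$.
\end{thm**}

\begin{proof}[Proof of \textup{(c)}]
We may assume $m<n$, by regarding $\R^n$ as a hyperplane in $\R^{n+1}$. We may also assume $\alpha<1$, since a bounded Lipschitz function is H\"older with every smaller exponent. Let $S=X\setminus A$. For $\phi$ as above, $\phi(X)$ is a competitor, so $\F(S\cap W)\le\F(\phi(S\cap W))$. Both sets are rectifiable, and $\sup f/\inf f\le1+[f]_\alpha r^\alpha/a$ on $W\cup\phi(W)$. By (M1), Almgren's theorem applies and provides $V$.

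Only the value of the exponent remains. We show that if $S\cap V$ is $C^{1,\gamma}$ near a point, with $\gamma<\beta$, then it is $C^{1,\gamma'}$ there, where $\gamma'=\min\{\beta,2\gamma,\gamma+\alpha/2\}$. Finitely many repetitions reach $\beta$. Constants may now depend on $f$ and $X$, but are locally uniform in $p\in S\cap V$.

Write $X$ near $p$ as the graph of a map $u$ over its tangent plane, with $u(0)=0$ and $Du(0)=0$. On the $m$-disk $B_r$, with $r$ small, let $v$ be harmonic with the boundary values of $u$. The global $C^{1,\gamma}$ estimate \cite[Theorems 8.33, 8.34]{GT}, rescaled, gives $|Du|+|Dv|\le Kr^\gamma$ on $B_r$. So for $w=u$ or $w=v$, the weighted area element of the graph is
\[ f(x,w)\sqrt{\det(I+Dw^TDw)}=f(x,w)+\tfrac12f(p)|Dw|^2+O(r^{\alpha+2\gamma}+r^{4\gamma}). \]
Replacing the graph of $u$ by that of $v$ gives a competitor, by Lemma \ref{lem:span}(a). Since $v$ is harmonic,
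\[ e:=r^{-m}\int_{B_r}|Du-Dv|^2=r^{-m}\int_{B_r}\big(|Du|^2-|Dv|^2\big). \]
The minimality of $X$, followed by the inequalities of Jensen, Poincar\'e and Young, yields
\[ e\le Kr^{-m}\int_{B_r}|u-v|^\alpha+Kr^{2\gamma'}\le K(r^2e)^{\alpha/2}+Kr^{2\gamma'}\le\tfrac12e+Kr^{2\beta}+Kr^{2\gamma'}. \]
Thus $e\le Kr^{2\gamma'}$.

The rest is Campanato's argument. Let $(Du)_r$ be the mean of $Du$ on $B_r$ and $\Psi(r)=\int_{B_r}|Du-(Du)_r|^2$. Comparison with the harmonic map $Dv$ gives $\Psi(s)\le K(s/r)^{m+2}\Psi(r)+Kr^{m+2\gamma'}$ for $s\le r$. As $\gamma'<1$, iteration \cite[Lemma III.2.1]{Gia} gives $\Psi(r)\le Kr^{m+2\gamma'}$. Summing over dyadic radii and using $Du(0)=0$, we get $|(Du)_r|\le Kr^{\gamma'}$. If $T_x$ denotes orthogonal projection onto the tangent space at $x$, it follows that
\[ \int_{X(p,r)}|T_x-T_p|^2\,d\cH^m(x)\le Kr^{m+2\gamma'}. \]
Use this at two nearby points $p,q$ with $r=2|p-q|$, and average over $X(p,r/2)$. The result is $|T_p-T_q|\le K|p-q|^{\gamma'}$.
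\end{proof}

\subsection{Sharpness}

These examples play no part in the proof; they show that the two corrections to \cite{HP} cannot be avoided. In each, $m=2$, $n=3$, $A$ is a simple closed curve, and $L$ consists of the generators of $H^1(A;\Z)$. Let $D\subset\R^2$ be the closed unit disk.

\begin{example}[The core is needed]\label{ex:core}
Let $A=\partial D\times\{0\}$, $C=B(0,2)$ and $f=1$. Every competitor projects onto a set containing $D$, since otherwise it would retract onto $A$. So $D\times\{0\}$ is a minimizer. For each $j\ge1$, add a finite $1/j$-net of $D$ at height $1/j$. The resulting compact set is still a minimizer. It has no true tangent plane at any point of $D\times\{0\}$, and is not a $2$-manifold near any of these points.
\end{example}

\begin{example}[The exponent for $\alpha<1$]\label{ex:holder}
Let $\beta=\alpha/(2-\alpha)$. Take $\theta:[0,1]\to[-1,1]$ with $|\theta(s)-\theta(t)|\le|s-t|^\beta$ which has no better H\"older exponent on any interval, such as a multiple of a Weierstrass function. Let $\sigma$ be a plane curve with $\sigma'=(\cos\theta,\sin\theta)$, so that $|s-t|\le2|\sigma(s)-\sigma(t)|$. Let $X=\sigma([0,1])\times[0,1]$, let $A$ be its boundary curve, and let $C$ be a large ball. We claim that $X$ is a minimizer for the $\alpha$-H\"older density
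\[ f(x,z)=1+\Lambda\dist(x,\sigma([0,1]))^\alpha,\qquad(x,z)\in\R^2\times\R, \]
when $\Lambda$ is large. This suffices, as $X$ equals its core and is nowhere $C^{1,\gamma}$ for $\gamma>\beta$, in particular for $\gamma=\alpha$.

Define $\varphi=\max_{s\in[0,1]}\varphi_s$, where
\[ \varphi_s(x)=s+\sigma'(s)\cdot(x-\sigma(s))-65|x-\sigma(s)|^{1+2\beta}. \]
Since $1-\sigma'(s)\cdot\sigma'(\tau)=\frac12|\sigma'(s)-\sigma'(\tau)|^2$, we have $|s+\sigma'(s)\cdot(\sigma(t)-\sigma(s))-t|\le|s-t|^{1+2\beta}$. Given $x$, let $\sigma(t)$ be a nearest point of the curve, at distance $d$. Let $s$ be any maximizing parameter, and $\ell=|x-\sigma(s)|$. Then $d\le\ell$ and $|s-t|\le4\ell$, so
\[ 0\le\varphi_s(x)-\varphi_t(x)\le64\ell^{1+2\beta}+4\ell^\beta d-65\ell^{1+2\beta}+65d^{1+2\beta}. \]
Hence $\ell^{1+\beta}\le Kd$ for $(x,z)\in C$. It follows that $\varphi(\sigma(t))=t$, and that $|D\varphi_s(x)|\le1+K\ell^{2\beta}\le1+Kd^\alpha$. As $D\varphi_s(x)$ is jointly continuous, the pointwise Lipschitz constant of $\varphi$ is at most $f$ for large $\Lambda$.

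The map $\Phi(x,z)=(\varphi(x),z)$ takes $A$ homeomorphically to the boundary of the unit square. A minimizer $Y$ does not retract onto $A$, so $\Phi(Y)$ covers the square. By the Main Theorem such a $Y$ exists and is rectifiable, and the Jacobian of $\Phi$ along $Y$ is at most $f$. The area formula gives $\F(Y\setminus A)\ge1=\F(X\setminus A)$, which proves the claim.
\end{example}

\begin{example}[The exponent for $\alpha=1$]\label{ex:lip}
Let $u_0(x)=\chi(x)x_1x_2\log|x|$, where $0\le\chi\le1$ is smooth, is supported inside $D$, and equals $1$ near $0$. Then $\Delta u_0$ and $|Du_0|^2|D^2u_0|$ are bounded, but $D^2u_0$ is not. Choose disjoint disks $B(c_j,r_j)\subset\frac12D$ whose centers accumulate at every point of a nowhere dense compact set $F$ of positive area. Put
\[ u(x)=\sum_jr_j^2\,u_0\big((x-c_j)/r_j\big),\qquad w=\sqrt{1+|Du|^2},\qquad H=\dv(Du/w). \]
Then $u\in C^1\cap W^{2,2}$ and $H$ is bounded, but $u$ is not $C^{1,1}$ near any point of $F$. So it suffices to show that the graph of $u$ over $D$ is a minimizer for $A=\partial D\times\{0\}$, $C=D\times[-1,1]$, and the Lipschitz density $f(x,z)=1+\|H\|_\infty|z-u(x)|$.

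The vector field $\xi=(-Du,1)/w+(z-u)He_3$ is weakly divergence free, satisfies $|\xi|\le f$, and equals $e_3$ outside $\frac12D\times\R$. Integrating by parts, its flux through each disk $D\times\{z\}$ is $\int_Dw$, the cost of the graph.

Let $Y\subset C$ be a competitor. It separates the top of the open cylinder $\mathring D\times(-2,2)$ from the bottom. Otherwise some loop in $\R^3\setminus Y$ would link $A$ once, and a generator would extend over $Y$ by Alexander duality. The bottom component has a boundary of finite area, so the Gauss--Green theorem \cite[4.5.6, 4.5.11]{Fed} applies to it and to mollifications of $\xi$. These have no flux through the side, and in the limit $\int_Dw\le\int_Yf\,d\cH^2\le\F(Y\setminus A)$.
\end{example}

\end{document}
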